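\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\frakU}{\mathfrak U}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
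\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}

\title{Faithful realizability of singular and superabundant tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheung, Fantini, Park and Ulirsch proved that a smooth, non-superabundant and 3-colorable tropical curve is the totally faithful tropicalization of a curve, over a finite extension of $\C((t))$, which has a semistable model inside a toric scheme. We strengthen this theorem in two ways, over every non-archimedean field. For smooth tropical curves it is enough that one maximal cone of the full deformation space have the expected dimension, which allows superabundance. For non-superabundant tropical curves we replace smoothness by an explicit condition on the vertices that is necessary and sufficient for such a realization of the same genus. We also give a criterion for embedding the generic fiber when this condition fails, and in each positive characteristic a tropical fan of weight one that no smooth embedded curve realizes faithfully.
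\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $K_0$ be a field that is complete for a nontrivial real valuation, and let $K$ be its algebraic closure. We write $R$, $k$ and $\Lambda$ for the valuation ring, the residue field and the value group of $K$. The characteristics of $K$ and $k$ are arbitrary. Let $M$ and $N$ be dual lattices of rank $n$, let $T=\Spec K[M]$, and let $\trop\colon T^{an}\to N_\R$ be the tropicalization map. Analytifications are formed over the completion of $K$.

In this paper a \emph{tropical curve} is a connected, balanced, one-dimensional finite polyhedral complex $\Gamma\subset N_\R$ with rational slopes, with vertices in $N\otimes\Lambda$, and with all weights equal to one. The last condition loses nothing, since an edge of higher weight is never the isometric image of a whole skeleton \cite{BPR16}. We discard the trivial case of a line and assume that all vertices have valence at least three. The curve $\Gamma$ is metrized by lattice length, and its \emph{genus} $g$ is its first Betti number.

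\subsection{} Let $\calC$ be a semistable $R$-model of a smooth, complete, connected curve $C$, and let $V\subset C(K)$ be a finite set of points specializing to distinct smooth points of $\calC_s$. These data determine a skeleton $\Sigma_{\calC,V}\subset(C\setminus V)^{an}$, see \cite{BPR13}. A \emph{faithful realization} of $\Gamma$ consists of $\calC$, $V$ and a morphism $f\colon C\setminus V\to T$ such that $\trop\circ f$ maps $\Sigma_{\calC,V}$ isometrically onto $\Gamma$. As $\trop\circ f$ factors through the retraction to the skeleton, the image of $f$ then tropicalizes to $\Gamma$. The genus of the realization is the genus of $C$; it is at least $g$. We call the realization
\begin{itemize}
\item \emph{embedded} if $f$ extends to a closed immersion of $C$ into a toric variety, and
\item \emph{strongly embedded} if $f$ extends to a closed immersion of $\calC$ into a toric scheme over $R$.
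\end{itemize}
All these data are finitely presented, so they descend to a finite extension of $K_0$.

\begin{question*}[cf.\ \cite{CFPU}]
Which tropical curves have an embedded realization? Which have a strongly embedded one?
\end{question*}

The main result of Cheung, Fantini, Park and Ulirsch \cite[Theorem 1.1]{CFPU} provides a strongly embedded realization of genus $g$ when $K_0=\C((t))$ and $\Gamma$ is smooth, non-superabundant and 3-colorable.

\subsection{} We weaken their hypotheses as follows. The small deformations of $\Gamma$, including those that split vertices of higher valence, form a fan $D(\Gamma)$. Modulo translations its expected dimension is
\[
\delta=3g-3+\#\{\text{ends of }\Gamma\}-ng .
\]
We call $\Gamma$ \emph{weakly non-superabundant} if some maximal cone of $D(\Gamma)$ has dimension $\delta$ (Definition \ref{D:fan}). This holds for non-superabundant curves, and also for some curves all of whose small deformations are superabundant (Example \ref{E:theta}).

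We call a vertex \emph{simple} if the primitive directions of its edges either
\begin{itemize}
\item span a space of dimension at least three in $N\otimes\Q$ and at least two in $N\otimes k$, or
\item are $b_1,b_2,-b_1-b_2$ or $\pm b_1,\pm b_2$, where $b_1,b_2$ are part of a basis of $N$.
\end{itemize}
Smooth vertices are simple. In residue characteristic zero, so is every vertex whose edges do not lie in a plane.

\begin{thm}\label{T:one}
Let $\Gamma$ be a weakly non-superabundant tropical curve of genus $g$, and let $\sigma$ be a maximal cone of $D(\Gamma)$ of dimension $\delta$.
\begin{enumerate}
\item The curve $\Gamma$ has a faithful realization of genus $g$.
\item Suppose that $\Gamma$ is smooth, or that $\Gamma$ is non-superabundant, or more generally that each non-smooth vertex moves freely in $\sigma$ (Definition \ref{D:fan}). Then $\Gamma$ has a strongly embedded realization of genus $g$ if and only if all its vertices are simple.
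\end{enumerate}
\end{thm}

In particular, the conclusion of \cite[Theorem 1.1]{CFPU} holds over every $K_0$ for all smooth weakly non-superabundant curves, and for all non-superabundant curves with simple vertices.

At a non-simple vertex the special fiber of a realization of genus $g$ has a singular image, but the singularities can often be removed from the generic fiber. Say that $k$ has characteristic zero, so that the edges at such a vertex $v$ span a plane, and consider the shortest paths from $v$ to a vertex at which $\Gamma$ leaves that plane. The hypothesis of the next theorem holds at $v$ if there is only one such path. It holds more generally if one of these paths is not forced by the combinatorial type of $\Gamma$ to be as long as another.

\begin{thm}\label{T:two}
Let $\Gamma$ be a non-superabundant tropical curve of genus $g$ in which every non-simple vertex has an untied exit (Definition \ref{D:exit}). Then $\Gamma$ has an embedded realization of genus $g$.
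\end{thm}

One might hope that non-superabundance alone is enough for an embedding. It is not.

\begin{thm}\label{T:three}\leavevmode
\begin{enumerate}
\item Every non-simple vertex in $N_\R$ occurs as the only non-smooth vertex of a tropical curve of genus zero in $N_\R\oplus\R$ that has no strongly embedded realization of any genus.
\item If $K$ has characteristic $p>0$, there is a tropical curve with a single vertex that has no embedded realization of any genus.
\item There is a non-superabundant trivalent tropical curve of genus one, spanning $\R^3$, that has no embedded realization of genus one.
\end{enumerate}
\end{thm}

By (i), simplicity is the weakest condition on individual vertices under which the conclusion of \cite[Theorem 1.1]{CFPU} holds for all non-superabundant curves, even if the genus is allowed to grow. One case remains open: we do not know whether, in characteristic zero, a non-superabundant curve that violates the hypothesis of Theorem \ref{T:two} always has an embedded realization of \emph{some} genus.

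\subsection{} The proofs have three steps.
\begin{enumerate}[label=(\Roman*)]
\item In Section \ref{S:special} we describe the candidates for the special fiber by $ng$ equations. Their tropicalization defines $D(\Gamma)$. It follows that they have a solution at which they are a complete intersection.
\item In Section \ref{S:lift} we extend these equations over $R$ using the relative Picard scheme. A complete intersection is flat, so the solution lifts. The obstruction space need not vanish, and this is why the characteristic plays no role.
\item In Section \ref{S:exit} we compute the leading term, near a non-simple vertex, of a character that is constant along its edges. The term is a sum over shortest paths, and we use it to separate branches.
\end{enumerate}
Section \ref{S:proofs} combines these steps and contains the counterexamples.

\subsection{} Lifting theorems for non-superabundant curves, viewed as maps, go back to Mikhalkin \cite{Mik05} and Speyer \cite{Spe05}. Proofs by deformation theory are due to Nishinou and Siebert \cite{NS06}, Nishinou \cite{Nis09} and Tyomkin \cite{Tyo12}; see the introduction of \cite{Kat12}. In residue characteristic zero, Ranganathan \cite{Ran17} shows that realizability passes to limits. Theorem \ref{T:one}(i) should therefore not be regarded as new for non-superabundant curves and their limits in residue characteristic zero. Large equal characteristic is treated in the last remark of \cite{CFPU}, and Christ, He and Tyomkin \cite{CHT} have a lifting theorem for plane curves in every characteristic.

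Superabundant curves of genus one are studied in \cite{Spe14,RSW,CK}, and the effect of higher valence on obstructions in \cite{Nis15}. The idea of deducing realizability from expected dimension by the theorem of Osserman and Payne \cite{OP} appears in work of Lam, Ng and Ranganathan \cite{LNR}. They intersect double ramification loci in order to pass from one-dimensional targets to higher dimension. We apply that theorem over the residue field, where no realizability is needed as input. Section \ref{S:exit} adapts the arguments behind the necessity of well-spacedness \cite{Spe14,Kat12,BPR16}. That rational curves on toric surfaces can be forced to have cusps in positive characteristic was observed by Tyomkin \cite{Tyo13}. Finally, Jell \cite{Jel20} treats the opposite problem, in which a Mumford curve is given and a smooth tropicalization is sought.

\section{The equations of the special fiber}\label{S:special}

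For a vertex $v$ of $\Gamma$, let $H_v$ be the set of half-edges at $v$ and $d_v=\#H_v$. Let $u_h\in N$ be the primitive outgoing direction of $h\in H_v$. At each vertex the $u_h$ are distinct and have sum zero. Let $E$ be the set of bounded edges, each with a chosen orientation. We write $e=(h,h')$ for an edge from $v$ to $v'$ with $h\in H_v$ and $h'\in H_{v'}$. Thus $u_{h'}=-u_h$ and $v'=v+\ell_eu_h$, where $\ell_e\in\Lambda$ is the length of $e$. Counting half-edges gives
\[
\delta=\#E+\sum_v(d_v-3)-ng .
\]
The character of $m\in M$ is $\chi^m$, and $c^u$ is the value at $c\in\G_m$ of the cocharacter $u\in N$. As $R^\times$ is divisible, we can fix a homomorphic section $\lambda\mapsto t^\lambda$ of $\val\colon K^\times\to\Lambda$.

A vertex $v$ is \emph{smooth} if $d_v-1$ of its directions are part of a basis of $N$, and $\Gamma$ is smooth if all its vertices are.

Let $M^{\trop}_{0,H_v}$ be the fan of metric trees with legs labelled by $H_v$. It has pure dimension $d_v-3$. On such a tree we give the leg $h$ the slope $u_h$, and we give an oriented inner edge the sum of the slopes of the legs ahead of it. For $\tau\in\calM^{\trop}:=\prod_vM^{\trop}_{0,H_v}$, replace each vertex $v$ of $\Gamma$ by the tree $\tau_v$. This does not change $\HH_1(\Gamma)$. Given also $\lambda\in\R^E$, assign the length $\lambda_e$ to $e\in E$. Summing length times slope around each cycle defines a map
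\[
\Psi\colon\R^E\times\calM^{\trop}\longrightarrow\Hom\big(\HH_1(\Gamma),N_\R\big)
\]
which is linear on cones. Up to rescaling the coordinates, $\Phi=\Psi(\,\cdot\,,0)$ is the abundancy map of \cite[Definition 4.1]{CFPU}, and $\Gamma$ is \emph{non-superabundant} if $\Phi$ is surjective.

\begin{defn}\label{D:fan}
The \emph{deformation fan} of $\Gamma$ is $D(\Gamma)=\Psi^{-1}(0)$. The curve $\Gamma$ is \emph{weakly non-superabundant} if $D(\Gamma)$ has a cone $\sigma$ of dimension $\delta$ that is maximal under inclusion. A vertex $v$ \emph{moves freely} in $\sigma$ if the image of $\sigma$ in $M^{\trop}_{0,H_v}$ has dimension $d_v-3$.
\end{defn}

The points of $D(\Gamma)$ near $((\ell_e),0)$ are the small deformations of $\Gamma$ as a parametrized tropical curve, up to translation. If $\Phi$ is surjective, all fibers of $D(\Gamma)\to\calM^{\trop}$ are affine spaces of dimension $\#E-ng$. Then every maximal cone has dimension $\delta$, and every vertex moves freely in it.

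\begin{ex}\label{E:theta}
Suppose $1\in\Lambda$. Join $v=(0,0,0)$ to $v'=(0,0,1)$ by the three chains
\[
v,\ (1,0,-1),\ (1,0,1),\ v';\qquad v,\ (0,2,1),\ v';\qquad v,\ (-3,-3,1),\ v'.
\]
Attach an end of direction $u=(2,1,-1)$ at $v$, and ends of directions $(1,0,-2)$, $(1,0,1)$, $(0,3,1)$, $(-4,-4,1)$ at the four intermediate vertices. The result is a smooth tropical curve of genus two with $\delta=2$. It is a variant with a four-valent vertex of a superabundant configuration of Koyama \cite{Koy}.

The three chains span the kernels of $m_1=(0,1,0)$, $m_2=(-1,0,0)$ and $m_3=(1,-1,0)$, and $m_1+m_2+m_3=0$. Identify $\Hom(\HH_1(\Gamma),\R^3)$ with the space of triples $(\xi_1,\xi_2,\xi_3)$ of displacements along the chains, modulo the diagonal. The image of $\Phi$ is then the hyperplane $\sum\pair{m_i}{\xi_i}=0$, so $\Gamma$ is superabundant and $\dim\ker\Phi=7-5=2$. The three splittings of $v$ slide the end at $v$ onto one of the chains. Sliding it by a length $s$ onto the $i$-th chain changes $\sum\pair{m_j}{\xi_j}$ by $s\pair{m_i}{u}$, which is $s$, $-2s$ or $s$. Hence $D(\Gamma)=\ker\Phi$. So $\Gamma$ is weakly non-superabundant, although all its small deformations are superabundant.
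\end{ex}

\begin{rem}
The 3-colorability in \cite[Theorem 1.1]{CFPU} follows from the other two hypotheses. If it fails, there is a finite subgraph $G$ all of whose vertices have valence at least three in $G$, so that $\#E_G<3b_1(G)$. Non-superabundance gives $\#E_G\ge n\,b_1(G)$, so $n=2$. A smooth plane curve is trivalent, and then $G$ would be balanced at the extreme points of its convex hull, which is impossible.
\end{rem}

As in \cite[Section 2]{CFPU}, the cone over $\Gamma\times\{1\}$ defines a separated toric scheme $\frakX$ over $R$, see \cite[Section 7]{Gub13}. Its charts are as follows. Given $h\in H_v$, choose a basis $m_1,\dots,m_n$ of $M$ with $\pair{m_1}{u_h}=1$ and $\pair{m_i}{u_h}=0$ for $i>1$, and put $X_i=t^{-\pair{m_i}{v}}\chi^{m_i}$. The chart of $v$ is the torus $\frakU_v=\Spec R[X_1^{\pm1},\dots,X_n^{\pm1}]$. The chart of the edge containing $h$ has coordinate ring
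\begin{equation}\label{eq:charts}
R[X_1,X_2^{\pm1},\dots,X_n^{\pm1}]\quad\text{or}\quad R[X_1,X_1',X_2^{\pm1},\dots,X_n^{\pm1}]/(X_1X_1'-t^{\ell_e}),
\end{equation}
according as that edge is an end or a bounded edge $e$. The orbits of $\frakX_s$ correspond to the vertices and edges of $\Gamma$. The component $X_v$ of $\frakX_s$ is the toric variety whose fan consists of the rays through the $u_h$, $h\in H_v$.

Now let $(a_h)\in M_{0,H_v}(k)$ be a configuration of distinct points on $C_v=\PP^1_k$, and let $C_v^\circ$ be its complement. We use the coordinate $z$ in which three chosen half-edges sit at $0,1,\infty$. The local parameter at $a_h$ is $z_h=z-a_h$, or $z_h=1/z$ if $a_h=\infty$. Put
\[
\varphi_v\colon C_v^\circ\to T_k,\qquad \varphi_v(z)=\prod_{a_h\ne\infty}(z-a_h)^{u_h}.
\]
Up to translation this is the only map with order $u_h$ at each $a_h$. It extends to a map $\varphi_v\colon C_v\to X_v$ that meets each boundary divisor once, transversally. This map is a closed immersion over a neighborhood of the boundary. Consequently it contracts only finitely many subschemes of length two, and all of them lie in $C_v^\circ$.

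\begin{lem}\label{L:local}
If $v$ is smooth, then $\varphi_v$ is a closed immersion for every configuration. If $v$ is simple, this holds for a general configuration. If $v$ is not simple, it holds for no configuration.
\end{lem}

\begin{proof}
If $v$ is smooth or has directions $\pm b_1,\pm b_2$, some character has degree one on $C_v$, and the claim is clear. In general put $d=d_v$, and let $r\geq 2$ and $\bar r\geq 1$ be the dimensions of the spans of the $u_h$ in $N\otimes\Q$ and $N\otimes k$.

Suppose $r\ge3$ and $\bar r\ge2$. If $\varphi_v$ identifies two points of $C_v^\circ$, move them to $0$ and $\infty$. The condition becomes $\prod a_h^{u_h}=1$, which has codimension $r$ in $\G_m^d$. Dividing by scalings, such configurations depend on at most $d-r-1$ parameters. If $\varphi_v$ is ramified at a point of $C_v^\circ$, move that point to $\infty$. The condition becomes $\sum a_hu_h=0$ in $N\otimes k$. Dividing by the affine group leaves at most $d-\bar r-2$ parameters. Both numbers are less than $d-3$, so a general $\varphi_v$ is a closed immersion.

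Suppose $\bar r=1$. Then $d\log\varphi_v=u\otimes\omega$ for some $u\in N\otimes k$ and a single differential $\omega$. Since $u_h$ is primitive, $\omega$ has a simple pole at every $a_h$. So it has $d-2>0$ zeros, and $\varphi_v$ is ramified there.

Finally suppose that $r=2$ and that $\varphi_v$ is a closed immersion. Its image is a smooth curve in a translate of a two-dimensional subtorus, transverse to the boundary. Its Newton polygon has $d$ sides, each of lattice length one, with normals $u_h$. The genus is the number of interior lattice points, so the vertices are the only lattice points of the polygon. No two of them are congruent modulo $2$, whence $d\le4$. Any three of them span a unimodular triangle. The polygon is therefore a unimodular triangle or a unit parallelogram, and $v$ is simple.
\end{proof}

Define $\gamma_h\in T(k)$ by $\varphi_v=\gamma_h\,z_h^{u_h}\,(1+O(z_h))$ near $a_h$. Explicitly, $\gamma_h=1$ if $a_h=\infty$, and otherwise $\gamma_h=\prod(a_h-a_j)^{u_j}$, the product being over the other finite points $a_j$. Let $\calM=\prod_vM_{0,H_v}$ and $Y=\G_m^E\times\calM$, both over $k$. Define $\psi\colon Y\to\Hom(\HH_1(\Gamma),T_k)$ by
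\begin{equation}\label{eq:psi}
\psi(w,a)\Big(\sum_e c_e[e]\Big)=\prod_{e=(h,h')}\big(w_e^{u_h}\,\gamma_h\,\gamma_{h'}^{-1}\big)^{c_e},
\end{equation}
and put $P=\psi^{-1}(1)$. Points of $P$ are essentially the pre-log curves of \cite{NS06}, together with first-order data at the nodes. Since $P$ is defined by $ng$ equations, each of its components has dimension at least $\delta$.

\begin{prop}\label{P:special}
Let $\sigma$ be a maximal cone of $D(\Gamma)$ of dimension $\delta$. Then $P$ has an irreducible component of dimension $\delta$ that dominates $M_{0,H_v}$ for every vertex $v$ moving freely in $\sigma$.
\end{prop}

\begin{proof}
Give $k$ the trivial valuation. The differences $a_h-a_j$ of finite points embed $M_{0,H_v}$ as a closed subvariety of a torus. Its tropicalization is $M^{\trop}_{0,H_v}$: a configuration over a valued extension of $k$ goes to the tree $\tau_v$ that it spans in the analytic projective line \cite[Sections 4.3 and 6.4]{MS15}. So $Y$ is a closed subvariety of a torus $T'$, with $\Trop(Y)=\R^E\times\calM^{\trop}$. Up to signs $\psi$ is the restriction of a monomial map on $T'$, and so it induces a map $\psi^{\trop}$ on $\Trop(Y)$.

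Let us compare $\psi^{\trop}$ with $\Psi$ at a point $(w,a)$ over a valued extension of $k$. The map $\trop\circ\varphi_v$ on $\tau_v$ has the slopes used to define $\Psi$. The leg $h$ is parametrized by $s=\val(z_h)\ge s_h$, where $s_h=\max_{j\ne h}\val z_h(a_j)$ is a continuous piecewise linear function of $\tau_v$. On this leg the map is $\trop(\gamma_h)+su_h$. Its initial point therefore goes to $\xi_h=\trop(\gamma_h)+s_hu_h$. For $e=(h,h')$ we obtain
\[
\trop\big(w_e^{u_h}\gamma_h\gamma_{h'}^{-1}\big)=\lambda_eu_h+\xi_h-\xi_{h'},\qquad \lambda_e:=\val(w_e)-s_h-s_{h'} .
\]
Around a cycle the terms $\xi_h$ add up to the displacements across the trees $\tau_v$. Hence $\psi^{\trop}=\Psi(\lambda,\tau)$. The change of variables $(\val w,\tau)\mapsto(\lambda,\tau)$ is a piecewise linear homeomorphism over $\calM^{\trop}$, and we use it to identify the zero set of $\psi^{\trop}$ with $D(\Gamma)$.

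By \cite[Theorem 1.1]{OP}, if the tropicalizations of two subvarieties of a torus meet in the expected codimension near a point, that point lies in the tropicalization of their intersection. Apply this to the graph of $\psi$ and to $T'\times\{1\}$, inside $T'\times\Hom(\HH_1(\Gamma),T_k)$. Their intersection is $P$, and their tropicalizations meet in $D(\Gamma)$. Near a point of the relative interior of $\sigma$, the fan $D(\Gamma)$ coincides with $\sigma$ and has the expected dimension. This point thus lies in $\Trop(P')$ for some component $P'$ of $P$.

By the Bieri--Groves theorem, $\Trop(P')\subseteq D(\Gamma)$ is pure of dimension $\dim P'\geq\delta$. So $\dim P'=\delta$, and $\Trop(P')$ contains a nonempty open subset of $\sigma$. If $v$ moves freely, the closure of the image of $P'$ in $M_{0,H_v}$ has a tropicalization of dimension $d_v-3$, and is therefore all of $M_{0,H_v}$.
\end{proof}

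\section{Lifting the special fiber}\label{S:lift}

For $a\in\calM(k)$, glue the lines $C_v$ by identifying $a_h$ with $a_{h'}$ for each $e=(h,h')$, and mark the points that belong to ends. This gives a stable marked curve $C_a$ of genus $g$.

\begin{prop}\label{P:lift}
Let $(w,a)\in P(k)$ be a point at which $P$ has dimension $\delta$. Then $\Gamma$ has a faithful realization $(\calC,V,f)$ with marked special fiber $C_a$ and the following properties.
\begin{enumerate}
\item At the node of $e=(h,h')$, the model $\calC$ is \'etale locally given by $x_hx_{h'}=t^{\ell_e}\tilde w_e$. Here $\tilde w_e\in R^\times$ lifts $w_e$, and $x_h$, $x_{h'}$ agree to first order with $z_h$, $z_{h'}$ on their respective branches.
\item The map $f$ extends to a morphism $\calC\to\frakX$ that is unramified at the nodes and restricts on each $C_v$ to a translate of $\varphi_v$.
\end{enumerate}
\end{prop}

\begin{proof}
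\emph{Step 1: a family of models.} The stack of stable marked curves is smooth, with normal crossings boundary \cite{DM69,Knu83}. Over $R$, the point $[C_a]$ thus has an \'etale neighborhood $U$ with a smooth morphism $(q_e)\colon U\to\A^E_R$ such that the universal curve is \'etale locally $x_hx_{h'}=q_e$ at the node of $e$, and is smooth elsewhere. After shrinking $U$ in the \'etale topology, the family over $S=U_s\cap\{q_e=0\text{ for all }e\}$ is pulled back from the family of glued curves by an \'etale map $S\to\calM$. Multiplying the $x_h$ and $q_e$ by units on $U$, we may assume that $x_h$ and $z_h$ agree to first order over $S$. Put
\[
B=\{q_e=t^{\ell_e}w_e\text{ for all }e\}\subset\G_m^E\times U ,
\]
where the $w_e$ now denote the coordinates on $\G_m^E$. This scheme is smooth over $R$, and $B_s=\G_m^E\times S$ is \'etale over $Y$. Let $b\in B_s$ be the point over $(w,a)$, and let $\calC_B\to B$ be the induced family, with a section $p_h$ for each end $h$.

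\emph{Step 2: line bundles.} For $m\in M$ we define an invertible sheaf $L_m$ of rational functions on $\calC_B$. Over $K$ it is $\mathcal O(-\sum\pair{m}{u_h}p_h)$. At the smooth points of the component $C_v$ of the special fiber it is $t^{\pair mv}\mathcal O(-\sum\pair{m}{u_h}p_h)$. At the node of $e=(h,h')$ it is generated by
\begin{equation}\label{eq:gen}
t^{\pair mv}x_h^{\pair m{u_h}}=w_e^{\pair m{u_h}}\cdot t^{\pair m{v'}}x_{h'}^{\pair m{u_{h'}}} .
\end{equation}
The two sides of \eqref{eq:gen} show that these prescriptions agree away from the nodes. The locus of nodes is cut out, as a set, by the regular sequence $t^{\ell_e},\,x_h+x_{h'}$. So an invertible extension across it is unique, and the \'etale local description descends. Clearly $L_{m+m'}=L_mL_{m'}$.

Consider the fiber over a $k$-point of $B_s$. On its component $C_v$, the expression $t^{\pair mv}\chi^m(\varphi_v)$ is a nowhere vanishing section of $L_m$. By \eqref{eq:gen}, the ratio of the sections on $C_v$ and $C_{v'}$ at the node of $e$ is $\chi^m(w_e^{u_h}\gamma_h\gamma_{h'}^{-1})$. Hence $L_m$ has degree zero on each component. By \eqref{eq:psi}, the $L_m$ are all trivial on this fiber exactly when the point lies over $P$. The fibers over $B_K$ are smooth, and $L_m$ has degree zero on them by the balancing condition.

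\emph{Step 3: flatness.} The relative Jacobian $\Pic^0_{\calC_B/B}$ is a smooth separated $B$-scheme of relative dimension $g$ \cite[Theorem 9.4/1]{BLR}. A basis of $M$ gives $n$ sections $[L_m]$ of it. Their common zero scheme $Z\subseteq B$ is locally defined by $ng$ equations. By Step 2, $Z_s$ has dimension $\delta=\dim B_s-ng$ at $b$. So the equations are part of a system of parameters in the regular local ring $\mathcal O_{B_s,b}$.

Complete this system by $\delta$ further functions on $B$, and let $Z'\subseteq Z$ be the resulting subscheme. It is quasi-finite over $R$ at $b$. It is also flat there, being cut out in a smooth $R$-scheme by a sequence that is regular on the fiber \cite[11.3.8]{EGA}. Since $R$ is henselian, $\mathcal O_{Z',b}$ is a finite flat local $R$-algebra. It admits an $R$-algebra homomorphism to $K$, which by integrality is a local homomorphism to $R$. Thus $Z$ has an $R$-point through $b$. Let $(\calC,V)$ be the marked curve over this point. Then (i) holds.

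\emph{Step 4: the map.} On $\calC$ the sheaves $L_m$ are trivial. Choosing generators for a basis of $M$ defines $f\colon C\setminus V\to T$ such that $f^*\chi^m$ generates $L_m$ for all $m$. By \eqref{eq:gen}, on the annulus $0<\val(x_h)<\ell_e$ we have $\trop\circ f=v+\val(x_h)u_h$. The same formula holds on the punctured disc of an end $h$, with $x_h$ a local equation of $p_h$. So $f$ is a faithful realization.

In the charts \eqref{eq:charts}, the functions $X_1$ and $X_1'$ pull back to $x_h$ and $x_{h'}$ times units, and $X_2,\dots,X_n$ pull back to units. Along $C_v^\circ$ all the $t^{-\pair mv}f^*\chi^m$ are units, and their reductions have order $\pair m{u_h}$ at $a_h$. So $f$ extends to a neighborhood of $\calC_s$, that is, to $\calC$, and (ii) holds.
\end{proof}

\begin{lem}\label{L:embed}
Let $(\calC,V,f)$ be as in Proposition \ref{P:lift}.
\begin{enumerate}
\item Suppose that for each vertex $v$ there is $G_v\in K[M]$ such that $f^*G_v$ is regular along $C_v^\circ$, and such that its reduction is nonconstant on every subscheme of length two contracted by $\varphi_v$. Then $C\to\frakX_K$ is a closed immersion.
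\item If every $\varphi_v$ is a closed immersion, then so is $\calC\to\frakX$.
\end{enumerate}
\end{lem}

\begin{proof}
The unramified locus of a morphism of finite type is open, and on it the diagonal is an open immersion. Hence, if a morphism of $R$-schemes is unramified at a $k$-point, it is unramified along all $R$-points through that point, and it sends them to distinct $R$-points.

Regard the points of $C(K)$ as $R$-points of $\calC$. The nodes, the marked points and the sets $C_v^\circ$ map to pairwise distinct orbits of $\frakX_s$. So two points with the same image specialize to the same node, to the same marked point, or into the same $C_v^\circ$. At nodes and marked points we apply the preceding observation to $f$. Along $C_v^\circ$ we apply it to the map $(f,f^*G_v)$ to $\frakU_v\times\A^1$, which is injective and unramified on $C_v^\circ$ by assumption. Over $K$ this map is the composite of $f$ with the graph of $G_v$. It follows that the proper morphism $C\to\frakX_K$ is injective and unramified, which proves (i).

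In (ii) we may take $G_v=0$. Then $\calC\to\frakX$ is proper and is a closed immersion on both fibers, so it is a closed immersion.
\end{proof}

\section{Separating branches at a non-simple vertex}\label{S:exit}

Fix a vertex $v$, and $m\in M$ with $\pair m{u_h}=0$ for all $h\in H_v$. A vertex $y$ is an \emph{exit} if $\pair m{u_h}\ne0$ for some $h\in H_y$. The exit is \emph{tame} if one of these integers is nonzero in $k$. Assume that exits exist, and let $\Pi$ be the set of paths of minimal length from $v$ to the set of exits. Two paths $\pi,\pi'$ are \emph{tied} if $\sum_{e\in\pi}\lambda_e=\sum_{e\in\pi'}\lambda_e$ for all $\lambda\in\ker\Phi$. This means that they have equal length in every tropical curve of the combinatorial type of $\Gamma$.

\begin{defn}\label{D:exit}
The vertex $v$ has an \emph{untied exit} if, for some $m$ as above, there is a path in $\Pi$ that ends at a tame exit and is tied to no other path in $\Pi$.
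\end{defn}

Write $d(y)$ for the distance from a vertex $y$ to the set of exits. For $\pi\in\Pi$ let $h(\pi)\in H_v$ be its first half-edge, and put $w^\pi=\prod_{e\in\pi}w_e$.

\begin{prop}\label{P:paths}
Let $(\calC,V,f)$ be obtained from $(w,a)$ by Proposition \ref{P:lift}. There is $G_v\in K+K\chi^m$ such that $f^*G_v$ is regular along $C_v^\circ$ and has reduction
\begin{equation}\label{eq:paths}
\mathrm{const}+\sum_{\pi\in\Pi}\frac{\kappa_\pi(a)\,w^\pi}{z_{h(\pi)}} .
\end{equation}
The coefficients $\kappa_\pi(a)\in k$ depend only on $a$. If $\pi$ ends at a tame exit, then $\kappa_\pi(a)\ne0$ for general $a$.
\end{prop}

\begin{proof}
Let $A$ be the set of vertices that can be joined to $v$ by a path containing no exit, and let $\partial A$ be the set of exits adjacent to $A$. The function $F=t^{-\pair mv}f^*\chi^m$ is a unit along the complete connected curve $\bigcup_{y\in A}C_y$. After multiplying by an element of $R^\times$, it reduces to $1$ there. For $y\in\partial A$ it reduces on $C_y$ to a multiple of $\chi^m(\varphi_y)$. In particular $F$ is not constant.

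For $y\in A$, let $c_y$ be the value of $F$ at some point specializing into $C_y^\circ$. For $y\in\partial A$, let $c_y=0$. Let $\rho(y)$ be the valuation of $F-c_y$ at the generic point of $C_y$, so that $\rho=0$ on $\partial A$.

Consider an edge $e$ joining $y\in A$ to $y'\in A\cup\partial A$, with half-edges $h\in H_y$ and $h'\in H_{y'}$, and put $q=t^{\ell_e}\tilde w_e$. In the completed local ring at its node,
\[
F=c+\sum_{i\ge1}\alpha_ix_h^i+\sum_{i\ge1}\beta_ix_{h'}^i=c+\sum_{i\ge1}\alpha_ix_h^i+\sum_{i\ge1}\beta_iq^ix_h^{-i}.
\]
Suppose a rational function has no poles on the annulus of $e$ and has nonnegative valuation along $C_y$. Then it becomes regular at the node after multiplication by a power of $x_h$. So its Laurent series in $x_h$ has integral coefficients and reduces to the Laurent series of its reduction on $C_y$. The same holds on the side of $y'$. Applied to $t^{-\rho(y')}(F-c_{y'})$, this gives $\val(\beta_i)\ge\rho(y')$, and so
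\begin{equation}\label{eq:polar}
\val(\beta_iq^i)\ge\rho(y')+i\ell_e .
\end{equation}

We claim that $\rho\ge d$ on $A$. For $y\in A$, the reduction of $t^{-\rho(y)}(F-c_y)$ is a nonzero function on $C_y$. It is regular away from the nodes, and it has a zero by the choice of $c_y$. So it has a pole at some node, and \eqref{eq:polar} gives $\rho(y)\ge\rho(y')+\ell_e$ for the corresponding edge. The claim follows by induction on the finitely many values of $\rho$.

For $y\in A\cup\partial A$ we may therefore define $\phi_y$ as the reduction of $t^{-d(y)}(F-c_y)$ on $C_y$. Let $y\in A$. Since $d(y)\le d(y')+\ell_e$, inequality \eqref{eq:polar} shows that $\phi_y$ is regular at $a_h$ unless $d(y)=d(y')+\ell_e$. In that case its pole is at most simple, and $\phi_{y'}$ is regular at $a_{h'}$. The coefficient of the pole is the reduction of $\tilde w_e\,t^{-d(y')}\beta_1$. As $x_h,x_{h'}$ agree with $z_h,z_{h'}$ to first order, we obtain
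\[
\phi_y=\mathrm{const}+\sum_{e\,:\,d(y)=d(y')+\ell_e}w_e\,\frac{d\phi_{y'}}{dz_{h'}}(a_{h'})\cdot\frac1{z_h}.
\]
Iterating this recursion from $v$ until it reaches $\partial A$ shows that $\phi_v$ has the form \eqref{eq:paths}. We take $G_v$ with $f^*G_v=t^{-d(v)}(F-c_v)$.

The coefficient $\kappa_\pi$ is a product with one factor for each vertex of $\pi$ other than $v$. At an intermediate vertex the factor is the derivative of a function $1/z_h$ of degree one at a point other than its pole, so it is nonzero. At the final vertex $y$, entered through $h'$, we have $\phi_y(a_{h'})=1$. So the factor is the value of $d\log\chi^m(\varphi_y)/dz_{h'}$ at $a_{h'}$. The differential $d\log\chi^m(\varphi_y)$ has residues $\pair m{u_j}$, $j\in H_y$, and is nonzero if $y$ is tame. It does not change when $a_{h'}$ is moved and the other points are kept fixed, because $\pair m{u_{h'}}=0$. Hence it does not vanish at $a_{h'}$ for a general configuration.
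\end{proof}

\section{Proofs of Theorems \ref{T:one}, \ref{T:two} and \ref{T:three}}\label{S:proofs}

\begin{lem}\label{L:necessary}
If a tropical curve $\Gamma$ of genus $g$ has a strongly embedded realization of genus $g$, then all its vertices are simple.
\end{lem}

\begin{proof}
Let $\calC\hookrightarrow\frakX'$ be such a realization, in an arbitrary toric scheme. A vertex $v$ has valence at least three in the skeleton, so it corresponds to a component of $\calC_s$. This component is rational, because the genus of $C$ is the first Betti number of its skeleton. Removing nodes and marked points from it leaves a line $C_v^\circ$ with punctures indexed by $H_v$. The functions $t^{-\pair mv}f^*\chi^m$ are units along $C_v^\circ$ and define a morphism from a neighborhood of $C_v^\circ$ to $\frakU_v$. By the slope formula \cite{BPR13}, its reduction has order $u_h$ at the puncture $h$. So it is a translate of $\varphi_v$ for some configuration.

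Choose an invariant affine chart of $\frakX'$ containing the generic point of $C_v^\circ$. Its coordinate ring is spanned by monomials $c\chi^m$. These are regular at that point, so $\val(c)+\pair mv\ge0$. Hence the identity of $T$ extends to a morphism $\frakU_v\to\frakX'$, through which the embedding factors near $C_v^\circ$. It follows that $\varphi_v$ is injective and unramified on $C_v^\circ$, and so it is a closed immersion. By Lemma \ref{L:local}, $v$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Let $(w,a)$ be a general point of the component of $P$ given by Proposition \ref{P:special}. It lies on no other component, so Proposition \ref{P:lift} applies. This proves (i).

In (ii), necessity is Lemma \ref{L:necessary}. Conversely, suppose that all vertices are simple. If $v$ is not smooth, it moves freely in $\sigma$, so the configuration on $C_v$ is general. By Lemma \ref{L:local} every $\varphi_v$ is then a closed immersion, and Lemma \ref{L:embed}(ii) completes the proof.
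\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
For each non-simple vertex $v$ choose $m$ and a path $\pi_v$ as in Definition \ref{D:exit}. Fix a general $a\in\calM(k)$. Then $\varphi_v$ is a closed immersion for simple $v$, and $\kappa_{\pi_v}(a)\ne0$ for non-simple $v$.

As $\Phi$ is surjective, each map $w\mapsto\psi(w,a')$, for $a'\in\calM(k)$, is a translate of a surjective homomorphism of tori. So $P$ has pure dimension $\delta$. Moreover, its fiber over $a$ contains a coset $W$ of the subtorus of $\G_m^E$ with cocharacter lattice $\Z^E\cap\ker\Phi$.

Let $\zeta\subset C_v^\circ$ be one of the finitely many subschemes of length two contracted by $\varphi_v$. Restrict \eqref{eq:paths} to $\zeta$ and take its class in the one-dimensional space $\mathcal O(\zeta)/k$. As a function of $w\in W$, this class is a linear combination of the monomials $w^\pi$. The coefficient of $w^{\pi_v}$ is nonzero, because a function of degree one is nonconstant on $\zeta$. Since $\pi_v$ is tied to no other path of $\Pi$, no other $w^\pi$ restricts to the same character of the subtorus. By linear independence of characters, the class is nonzero for general $w\in W$.

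Choose $w$ general for all $v$ and $\zeta$ at once, and lift $(w,a)$ by Proposition \ref{P:lift}. Lemma \ref{L:embed}(i) applies, with $G_v=0$ at simple vertices and with the $G_v$ of Proposition \ref{P:paths} at the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
After rescaling the valuation we may assume $1\in\Lambda$. In a faithful realization the points of $V$ correspond to the ends $h$ of $\Gamma$, and $f^*\chi^m$ has order $\pair m{u_h}$ at the point of $h$.

(i) Place the given vertex at the origin of $N_\R\oplus0$, and let $u$ be one of its directions. Replace the ray through $u$ by the chain $(0,0),(u,0),(2u,1)$. Attach an end of direction $(0,-1)$ at $(u,0)$, and ends of directions $(0,1)$ and $(u,0)$ at $(2u,1)$. The two new vertices are smooth. In any faithful realization the last coordinate has a single pole, which is simple. So $C$ has genus zero, and by Lemma \ref{L:necessary} the realization is not strongly embedded.

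(ii) Put $d=p^{(p-1)^2+1}$ and
\[
M=\Big\{m\in\Z^d:\ \sum m_i=0,\quad m_1\equiv\dots\equiv m_d\pmod p\Big\}.
\]
Let $u_i\in N$ be the $i$-th coordinate function. The lattice $M$ contains $m^0=(1,\dots,1,1-d)$ and $p$ times every difference of two standard basis vectors. So the $u_i$ are primitive and distinct. Their sum is zero, and they are all congruent modulo $pN$. Let $\Gamma$ be the union of the rays through the $u_i$.

Take a faithful realization, with $V=\{P_1,\dots,P_d\}$. We claim that $C$ is rational; suppose it is not. For $i<d$ there is a function $F_i$ with divisor $p(P_i-P_d)$. The product of the $F_i$ is a constant multiple of $(f^*\chi^{m^0})^p$. Also $dF_1\ne0$, since otherwise $F_1$ would be the $p$-th power of a function of degree one.

If every $F_i$ lay in $K(F_1)$, comparing degrees and poles would show that $F_i$ is a multiple of $F_1-c_i$, with distinct constants $c_i$. This would give
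\[
0=d\log\prod_{i<d}F_i=\sum_{i<d}\frac{dF_1}{F_1-c_i}\ne0 .
\]
So some $F_i$ is not in $K(F_1)$, and as $p$ is prime, $K(C)=K(F_1,F_i)$. Thus $C$ is birational to a curve of bidegree $(p,p)$ and has genus at most $(p-1)^2$. Its Jacobian then has at most $p^{(p-1)^2}<d$ points killed by $p$. But the $d$ classes $P_i-P_d$ are distinct and killed by $p$. This contradiction proves the claim.

Now $C=\PP^1$, and in a coordinate in which all $P_i$ are finite we have $d\log f=u_1\otimes\sum_i dz/(z-P_i)$. This differential has $d-2>0$ zeros on $C\setminus V$. So $f$ is ramified, and the realization is not embedded.

(iii) Take the quadrilateral with consecutive vertices
\[
(0,0,0),\quad(1,1,0),\quad(4,1,3),\quad(1,-2,0),
\]
and attach to them, in this order, ends of directions
\[
(-2,1,0),\quad(0,1,-1),\quad(2,1,2),\quad(0,-3,-1).
\]
This is a trivalent tropical curve. Its cycle spans $\R^3$, so it is non-superabundant. In a faithful realization $f=(F_1,F_2,F_3)$ of genus one, the three coordinates have divisors
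\[
2P_3-2P_1,\qquad P_1+P_2+P_3-3P_4,\qquad 2P_3-P_2-P_4 .
\]
The functions $1$, $1/F_1$ and $1/F_3$ lie in the two-dimensional space $\HH^0(C,\mathcal O(2P_3))$. So $F_3$ is a fractional linear function of $F_1$.

If the realization were embedded, $(F_1,F_2)\colon C\to\PP^1\times\PP^1$ would therefore be injective and unramified on $C\setminus V$. The four points of $V$ have distinct images outside $\G_m^2$. Moreover $F_2$ is unramified at $P_1,P_2,P_3$, while $F_3$, and hence $F_1$, is unramified at $P_4$. So $C$ would be a smooth curve of bidegree $(2,3)$. Such a curve has genus two, a contradiction.
\end{proof}

\begin{rem}
For $p=2$ the fan in (ii) has the rays $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ in $\Z^3$. For every $p$, its vertex is simple whenever the residue characteristic is different from $p$, and then it has a strongly embedded realization by Theorem \ref{T:one}. In (iii) the origin is the only non-simple vertex, and its two shortest paths to an exit are tied. So the hypothesis on ties cannot be dropped from Theorem \ref{T:two}.
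\end{rem}

\begin{thebibliography}{CFPU16}

\bibitem[BPR13]{BPR13} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem[BPR16]{BPR16} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CK26]{CK} A.~Cela and S.~Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.

\bibitem[CFPU16]{CFPU} M.-W.~Cheung, L.~Fantini, J.~Park and M.~Ulirsch, \emph{Faithful realizability of tropical curves}, Int. Math. Res. Not. (2016), 4706--4727; arXiv:1410.4152.

\bibitem[CHT25]{CHT} K.~Christ, X.~He and I.~Tyomkin, \emph{The irreducibility of Hurwitz spaces and Severi varieties on toric surfaces}, arXiv:2501.16238.

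\bibitem[DM69]{DM69} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Gub13]{Gub13} W.~Gubler, \emph{A guide to tropicalizations}, Contemp. Math. \textbf{589} (2013), 125--189.

\bibitem[Jel20]{Jel20} P.~Jell, \emph{Constructing smooth and fully faithful tropicalizations for Mumford curves}, Selecta Math. \textbf{26} (2020); arXiv:1805.11594.

\bibitem[Kat12]{Kat12} E.~Katz, \emph{Lifting tropical curves in space and linear systems on graphs}, Adv. Math. \textbf{230} (2012), 853--875.

\bibitem[Knu83]{Knu83} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Koy23]{Koy} S.~Koyama, \emph{Constructions of superabundant tropical curves in higher genus}, arXiv:2312.12538.

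\bibitem[LNR24]{LNR} M.~Lam, C.~K.~Ng and D.~Ranganathan, \emph{Combinatorics of Hurwitz degenerations and tropical realizability}, arXiv:2410.20831.

\bibitem[MS15]{MS15} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.

\bibitem[Mik05]{Mik05} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem[Nis09]{Nis09} T.~Nishinou, \emph{Correspondence theorems for tropical curves I}, arXiv:0912.5090.

\bibitem[Nis15]{Nis15} T.~Nishinou, \emph{Graphs and obstruction theory for algebraic curves}, arXiv:1503.06435.

\bibitem[NS06]{NS06} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. \textbf{135} (2006), 1--51.

\bibitem[OP13]{OP} B.~Osserman and S.~Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013), 121--175.

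\bibitem[Ran17]{Ran17} D.~Ranganathan, \emph{Skeletons of stable maps II: superabundant geometries}, Res. Math. Sci. \textbf{4} (2017); arXiv:1609.07090.

\bibitem[RSW19]{RSW} D.~Ranganathan, K.~Santos-Parker and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry II}, Algebra Number Theory \textbf{13} (2019), 1765--1805.

\bibitem[Spe05]{Spe05} D.~Speyer, \emph{Tropical geometry}, Ph.D. thesis, University of California, Berkeley, 2005.

\bibitem[Spe14]{Spe14} D.~Speyer, \emph{Parameterizing tropical curves I: curves of genus zero and one}, Algebra Number Theory \textbf{8} (2014), 963--998.

\bibitem[Tyo12]{Tyo12} I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. \textbf{353} (2012), 945--995.

\bibitem[Tyo13]{Tyo13} I.~Tyomkin, \emph{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. \textbf{15} (2013), 1783--1803.

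\end{thebibliography}

\end{document}
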